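\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The kernel of the symplectic braid action]{Symplectic topology of $SU(2)$-representation varieties: the kernel of the braid action and the isotopy classes of the Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

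\begin{abstract}
Jacobsson and Rubinsztein showed that the braid group acts symplectically on an extended moduli space $\M$ of traceless $SU(2)$-representations, and they attached a Lagrangian submanifold of $\M$ to every braid. We determine which braids act trivially up to symplectic isotopy, for every number of strands and every admissible size of $\M$. The answer changes at one critical size. We also show that two of the Lagrangians are Lagrangian isotopic exactly when the corresponding tangles are isotopic. In particular, the Lagrangian attached to a braid determines the braid, although its smooth isotopy class depends only on the permutation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We regard $G=SU(2)$ as the unit quaternions, its Lie algebra $\g$ as the imaginary quaternions, and the traceless conjugacy class as the unit sphere $\cS\subset\g$. For $m\ge2$ and $0<\lambda\le\pi$ put
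\[
P_m=\cS^m,\qquad r(g_1,\dots,g_m)=g_1\cdots g_m,\qquad \M_\lambda=r^{-1}(\exp B_\lambda),
\]
where $B_\lambda\subset\g$ is the open ball of radius $\lambda$. The manifold $\M_\lambda$ carries the symplectic form of Guruprasad, Huebschmann, Jeffrey and Weinstein \cite{GHJW}. The largest of these manifolds is $\M_\pi=\{r\ne-1\}$. The braid group $\cB_m$ acts by
\begin{equation}\label{action}
\sigma_k(\dots,g_k,g_{k+1},\dots)=(\dots,g_kg_{k+1}g_k^{-1},g_k,\dots).
\end{equation}

Jacobsson and Rubinsztein proved that this action is symplectic \cite[Theorem 4.1]{JR}. Their manifold $\M$ is $\M_\lambda$ for an unspecified small $\lambda$. For $m=2n$ they also showed that
\[
\Lambda=\{g\in P_{2n}\mid g_ig_{2n+1-i}=1,\ i=1,\dots,n\}\cong(S^2)^n
\]
is Lagrangian. To $\sigma\in\cB_n$ they attached the Lagrangian $\Gamma_\sigma=\widetilde\sigma(\Lambda)$, where $\widetilde\sigma\in\cB_{2n}$ is $\sigma$ placed on the last $n$ strands. The intersection $\Lambda\cap\Gamma_\sigma$ is the traceless representation variety of the closure of $\sigma$, and their proposal is to obtain a link homology from the pair $(\Lambda,\Gamma_\sigma)$. Such a theory can only see the braid up to symplectic isotopy. We determine how much of the braid survives.

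\subsection{Results}
A symplectic isotopy is a smooth path of symplectomorphisms. We impose no condition on its support and do not ask it to commute with $G$. Let $\Delta_k^2\in\cB_m$ be the full twist on the first $k$ strands, and let $\Mod(S^2,m)$ be the mapping class group of the sphere with $m$ marked points.

\begin{thm}\label{main1}
Let $m\ge2$ and $0<\lambda\le\pi$. The kernel of $\cB_m\to\pi_0\Symp(\M_\lambda)$ is
\begin{enumerate}
\item[(i)] the cyclic group generated by $\Delta_m^2$, if $\lambda>\pi/2$;
\item[(ii)] the kernel of $\cB_m\to\Mod(S^2,m)$, if $\lambda\le\pi/2$ and $m\ne3$;
\item[(iii)] the whole group $\cB_3$, if $\lambda\le\pi/2$ and $m=3$.
\end{enumerate}
\end{thm}

For $\tau\in\cB_{2n}$, the Lagrangian $\tau(\Lambda)$ is the traceless representation variety of a trivial $n$-string tangle $\Theta_\tau$ in the $3$-ball; see Section \ref{lagr}.

\begin{thm}\label{main2}
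Let $n\ge1$, $0<\lambda\le\pi$ and $\tau,\tau'\in\cB_{2n}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\tau(\Lambda)$ and $\tau'(\Lambda)$ are isotopic through Lagrangian submanifolds of $\M_\lambda$.
\item[(b)] $\tau(\Lambda)=\tau'(\Lambda)$.
\item[(c)] The tangles $\Theta_\tau$ and $\Theta_{\tau'}$ are isotopic relative to the boundary.
\end{enumerate}
\end{thm}

Thus the stabiliser of the Lagrangian isotopy class of $\Lambda$ is Hilden's group \cite{H} of braids that preserve a trivial tangle.

\begin{cor}\label{main3}
For $\sigma,\sigma'\in\cB_n$, the Lagrangians $\Gamma_\sigma$ and $\Gamma_{\sigma'}$ are Lagrangian isotopic in $\M_\lambda$ if and only if $\sigma=\sigma'$.
\end{cor}

\subsection{Example}
Let $n=2$. The submanifolds $\Gamma_{\sigma_1^{2k}}$, $k\in\Z$, which belong to the $(2,2k)$-torus links, are Lagrangian copies of $S^2\times S^2$ in an $8$-dimensional manifold. No two of them are Lagrangian isotopic. All of them are smoothly isotopic to $\Lambda$, because every pure braid acts by a diffeomorphism smoothly isotopic to the identity (Proposition \ref{smooth}).

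\medskip

The idea of the proofs is the following. We close the punctured disc with a torus carrying an odd bundle. This identifies $\M_\pi$ symplectically with an open part of an ordinary moduli space, so that every function on $\M_\pi$, invariant or not, becomes a gauge invariant function. A Hamiltonian isotopy can then be imitated by a holonomy perturbation. If it separated certain pairs of subsets, the instanton homology of an irreducible $3$-manifold would vanish, and by a theorem of Kronheimer and Mrowka it does not.

The paper is organised as follows. Section \ref{top} collects the facts we need about the cohomology of $\M_\lambda$. Section \ref{sympl} recalls the symplectic form, constructs some flows, and states the identification just mentioned. Section \ref{hol} is about holonomy perturbations, and Section \ref{disp} derives from them a criterion for non-displaceability. Theorem \ref{main1} is proved in Section \ref{braid}, and Theorem \ref{main2} and its corollary in Section \ref{lagr}. In Section \ref{other} we show that for every other conjugacy class of $SU(2)$, and in the smooth category, the pure braids act trivially. Two technical proofs are deferred to Appendices \ref{appA} and \ref{appB}.

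\medskip

The closest earlier work concerns the closed symplectic manifold $r^{-1}(1)/G$ with $m$ odd. Seidel \cite{Se} proved that $\Mod(S^2,5)$ acts faithfully on it up to symplectic isotopy. Wehrheim and Woodward \cite{WW} proved that $\sigma_1^2$ acts non-trivially, though smoothly trivially, for all odd $m\ge5$. Recently Daemi and Scaduto \cite{DS2}, continuing \cite{DS1}, proved faithfulness for surfaces of any genus with an odd number of punctures, whenever the moduli space has dimension greater than $2$. For $m=5$ they also classified the Lagrangian spheres. These theorems do not cover $\M_\lambda$. In the case $m=2n$, which is the one relevant to links, the quotient is singular, and for any $m$ an isotopy of $\M_\lambda$ need not descend to the quotient.

The strategy of approximating Hamiltonian isotopies by holonomy perturbations and then applying a non-vanishing theorem is that of \cite{DS2}; for the pillowcase it goes back to Zentner \cite{Z}. The use of the conditions ``holonomy $+1$'' and ``holonomy $-1$'' along curves also appears in \cite{DS2}. Since our moduli space may be singular, we prove the local $C^0$ version of the approximation that we need. Using a torus with an odd bundle as a framing is a device of Kronheimer and Mrowka \cite{KM3}. We do not determine the whole group $\pi_0\Symp(\M_\lambda)$, and we prove nothing about Khovanov homology.

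\section{Topology of the space of representations}\label{top}

Let $D$ be a disc with $m$ holes. Its fundamental group $F_m$ is free on loops $z_1,\dots,z_m$ around the holes, and its outer boundary is $c=z_1\cdots z_m$. We view $g\in P_m$ as the homomorphism $F_m\to G$ with $z_j\mapsto g_j$. Braids act on $F_m$ by the Artin automorphisms, which are induced by diffeomorphisms of the disc, and (\ref{action}) reads $\sigma(g)=g\circ\sigma$. For an unbased, unoriented curve $\gamma\subset D$, the conditions $g(\gamma)=1$ and $g(\gamma)=-1$ make sense.

The map $r$ is a submersion except at the points where all $g_j$ agree up to sign; the proof of \cite[Lemma 2.2]{JR} applies to every $m$. These points form finitely many $2$-spheres. On them $r=\pm1$ if $m$ is even, and $r\in\cS$ if $m$ is odd. Note that $\cS$ is the image under $\exp$ of the sphere of radius $\pi/2$.

\begin{lma}\label{H1}
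$H^1(\M_\lambda;\R)=0$.
\end{lma}

\begin{proof}
For $m=2$ we have $\M_\pi=\{g_1\ne g_2\}\simeq S^2$. For $m\ge3$ the sets $r^{-1}(\pm1)$ are finite unions of submanifolds of codimension at least $3$. Hence $\M_\pi$ and $P_m\setminus r^{-1}(\{\pm1\})$ are simply connected.

If $m$ is even or $\lambda>\pi/2$, then $r$ is a proper submersion over $\exp\{\lambda'<|\xi|<\pi\}$ for some $\lambda'<\lambda$. The inclusion $\M_\lambda\subset\M_\pi$ is therefore a homotopy equivalence.

If $m$ is odd and $\lambda\le\pi/2$, then $r$ is a proper submersion over all of $\exp B_\lambda$, so $\M_\lambda\simeq r^{-1}(1)$. For $m=3$ this is $SO(3)$. For $m\ge5$, forgetting $g_m$ identifies it with $r^{-1}(\cS)\subset P_{m-1}$. Since $m-1$ is even, this is a deformation retract of the simply connected space $P_{m-1}\setminus r^{-1}(\{\pm1\})$.
\end{proof}

\begin{lma}\label{pure}
Suppose that $m\ne3$ or $\lambda>\pi/2$. A braid that acts trivially on $H^2(\M_\lambda;\Z)$ is pure.
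\end{lma}

\begin{proof}
Let $e_j$ be the pull-back of the generator of $H^2(\cS;\Z)$ by the $j$-th projection. The map $(x,y)\mapsto xyx^{-1}$ from $\cS\times\cS$ to $\cS$ has degree $1$ in $y$. It has degree $0$ in $x$, being even in $x$. So a braid permutes the $e_j$ by its underlying permutation, and it suffices to show that these classes are distinct on $\M_\lambda$. Using the braid action, it suffices to show $e_1\ne e_2$.

Choose $y\in\cS^{m-2}$ with product in $\exp B_\lambda$. If $m\ne3$ the product can be made $1$, using pairs $(\mathbf i,-\mathbf i)$ and at most one triple $(\mathbf i,\mathbf j,-\mathbf k)$. If $m=3$ and $\lambda>\pi/2$, any $y$ will do. On the sphere $\{(x,-x,y)\mid x\in\cS\}\subset\M_\lambda$ the classes $e_1$ and $e_2$ evaluate to $1$ and $-1$.
\end{proof}

\section{The symplectic structure}\label{sympl}

\subsection{The form and some flows}
Let $\theta$ and $\bar\theta$ be the left and right invariant Maurer--Cartan forms, and let $\Omega=\frac12\,\theta_1\bullet\bar\theta_2$ on $G\times G$, where $\bullet$ is the Euclidean inner product on $\g$. Write $h_j=g_1\cdots g_j$, and $\mu=\log r:\M_\pi\to B_\pi$. The form used in \cite[Section 3]{JR} is
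\begin{equation}\label{form}
\omega=\eta_m-\mu^*\beta,\qquad \eta_m=-\sum_{j=1}^{m-1}(h_j,g_{j+1})^*\Omega .
\end{equation}
Here $\beta$ is the primitive, given by radial integration, of the pull-back to $\g$ of the Cartan $3$-form.

Up to an overall sign, $(P_m,\eta_m,r)$ is the fusion product of $m$ copies of $\cS$ in the sense of Alekseev, Malkin and Meinrenken. By \cite[Sections 3 and 6]{AMM}, $\omega$ is symplectic on all of $\M_\pi$, and $\mu$ is a moment map for the conjugation action. Braids preserve $r$ and $\eta_m$ \cite[Section 4]{JR}, so they act symplectically on every $\M_\lambda$.

\begin{lma}\label{flow}
Let $2\le k\le m$, and let $\chi$ be a smooth invariant function on an invariant open set $O\subset B_\pi$. Suppose that $h_k(\M_\lambda)\subset\exp O$. Then conjugating $g_1,\dots,g_k$ by $\exp(t\nabla\chi(\log h_k))$, and fixing the other $g_j$, defines a symplectic flow on $\M_\lambda$.
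\end{lma}

\begin{proof}
On the subset $h_k^{-1}(\exp O)$ of $P_k$ this is, up to sign, the Hamiltonian flow of $\chi\circ\mu$. It preserves $h_k$, and hence also $\eta_k$. The map $r$ and the remaining terms of (\ref{form}) depend only on $h_k,g_{k+1},\dots,g_m$.
\end{proof}

\subsection{Closing the disc with a torus}
Let $\Sigma=D\cup_cT^\circ$, where $T^\circ$ is a torus with one hole, and mark an interior point $p\in T^\circ$. The group $\Pi=\pi_1(\Sigma\setminus p)$ is free on $z_1,\dots,z_m$ and two further generators, so $\Hom(\Pi,G)=G^{m+2}$. The representations that are traceless around the holes and equal to $-1$ around $p$ form the compact set
\[
\widetilde\cR=\{(g,u,v)\in P_m\times G^2\mid r(g)[u,v]=-1\}.
\]
Let $\widetilde\cU\subset\widetilde\cR$ be the open subset where $r(g)\ne-1$, or equivalently where $u$ and $v$ do not commute. The group $SO(3)=G/\{\pm1\}$ acts freely on it. The quotient $\cU$ is a smooth manifold, with the Atiyah--Bott--Goldman symplectic form \cite{GHJW}, \cite[Section 9]{AMM}.

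\begin{prop}\label{embed}
There is a symplectomorphism $\iota:\M_\pi\to\cU$ of the form $\iota(g)=[g,u(g),v(g)]$.
\end{prop}

The proof is given in Appendix \ref{appA}. It follows that for every $G$-invariant subset $Z\subset\M_\pi$,
\begin{equation}\label{image}
\iota(Z)=\{[\rho]\in\cU\mid \rho|_{F_m}\in Z\}.
\end{equation}

\section{Holonomy perturbations}\label{hol}

Let $W$ be a compact connected oriented $3$-manifold and $w\subset W$ a properly embedded $1$-manifold. A \emph{weighted link} is a finite set of disjoint framed oriented knots $\kappa_j$ in the interior of $W\setminus w$, with real weights $\epsilon_j$. A \emph{perturbed representation} is a homomorphism
\[
\rho:\pi_1\Big(W\setminus\big(w\cup\textstyle\bigcup_j\kappa_j\big)\Big)\to G
\]
that sends the meridians of $w$ to $-1$ and satisfies
\begin{equation}\label{pert}
\rho(\mathfrak m_j)=\exp\big(\epsilon_j\im\rho(\mathfrak l_j)\big)\qquad\text{for all }j.
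\end{equation}
Here $\mathfrak m_j$ and $\mathfrak l_j$ are the meridian and longitude of $\kappa_j$, joined to the base point by a common path. The condition does not depend on that path.

The gauge theory that we use is contained in the following known statement.

\begin{thm}\label{KM}
Let $Y$ be a closed, connected, oriented, irreducible $3$-manifold. Let $E\to Y$ be a $U(2)$-bundle whose determinant has odd degree on an embedded torus $T$. Let $\Psi$ be a finite sum of holonomy perturbations, in the sense of \cite[Section 2]{KM1}, supported in disjoint solid tori that miss $T$. Then the perturbed Chern--Simons function $CS+\Psi$ has a critical point.
\end{thm}

Indeed, the instanton homology of $(Y,E)$ is non-zero by \cite[Theorem 7.21]{KM2}. For every $s$, a critical point of $CS+s\Psi$ is flat on $T$ and hence irreducible. The homology can therefore be computed from $CS+\Psi$; see \cite{BD}, \cite[Chapter 5]{Do} and \cite[Section 4]{LPZ}. If there were no critical point, it would be zero.

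\begin{prop}\label{exist}
Suppose that $W$ is aspherical and has non-empty boundary. Suppose that its interior contains a torus which meets $w$ transversely in one point and misses the weighted link. Then a perturbed representation exists.
\end{prop}

\begin{proof}
By the reflection group trick of Davis \cite[Section 11.1]{Da}, $W$ is contained in a closed oriented aspherical $3$-manifold $Y$ that retracts onto $W$. By the Poincar\'e conjecture, proved by Perelman, $Y$ is irreducible.

Orient $w$, and let $L\to W$ be a line bundle with a section vanishing transversely along $w$. Extend $L$ to $Y$ by the retraction, and put $E=L\oplus\mathbb C$. The section trivialises $\det E$ over $W\setminus w$. Let $\Psi$ be the sum of the holonomy perturbations along the $\kappa_j$ given by this trivialisation and the class functions $\epsilon_j\re$.

Theorem \ref{KM} provides a critical point. It is flat outside tubular neighbourhoods of the knots. Over $W\setminus w$ it lifts to an $SU(2)$-connection with holonomy $-1$ around $w$. For the class function $e^{\mathbf ia}\mapsto f(a)$, Floer's lemma \cite[Lemma 5]{BD}, \cite[Section 2]{KM1} says that if the longitude has holonomy $e^{\mathbf ia}$, then the meridian has holonomy $e^{-\mathbf if'(a)}$. With $f(a)=\epsilon_j\cos a$ this is (\ref{pert}).
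\end{proof}

Now take $W=\Sigma\times[0,1]$ and $w=p\times[0,1]$. A perturbed representation $\rho$ restricts at the two ends to $\rho_0,\rho_1\in\Hom(\Pi,G)$, where the base points are joined by a vertical segment. If $\rho_0\in\widetilde\cR$ then $\rho_1\in\widetilde\cR$, because the link misses $\partial\Sigma\times[0,1]$.

From now on, a \emph{Hamiltonian diffeomorphism} is the time-one map of a compactly supported time-dependent Hamiltonian.

\begin{prop}\label{approx}
Let $\phi$ be a Hamiltonian diffeomorphism of $\cU$, let $Z\subset\cU$ be compact, and let $O\subset\cU$ be an open set containing $\phi(Z)$. There is a weighted link in $\Sigma\times[0,1]$ such that every perturbed representation with $[\rho_0]\in Z$ has $[\rho_1]\in O$.
\end{prop}

The proof is given in Appendix \ref{appB}.

\section{Sets which cannot be displaced}\label{disp}

Let $\alpha_1,\dots,\alpha_q$ be disjoint simple closed curves in the interior of $D$. Let $\gamma$ be another simple closed curve there, which may intersect them. Let $X$ be the $2$-complex obtained from $D$ by attaching a disc along each of these $q+1$ curves, and put
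\[
Z_0=\{g\in P_m\mid g(\alpha_1)=\dots=g(\alpha_q)=1\}.
\]

\begin{thm}\label{nondisp}
Assume that $X$ is aspherical and that no $z_j$ is trivial in $\pi_1X$. Assume also one of the following.
\begin{enumerate}
\item[(a)] The loop $c$ lies in the normal closure of the $\alpha_i$, and $Z=Z_0$.
\item[(b)] The loop $c$ is non-trivial in $\pi_1X$, and $Z=Z_0\cap r^{-1}(\cS)$.
\end{enumerate}
Then for every Hamiltonian diffeomorphism $\phi$ of $\M_\pi$ there is a point $g\in\phi(Z)$ with $g(\gamma)=-1$.
\end{thm}

\begin{proof}
In both cases $Z$ is a compact $G$-invariant subset of $\M_\pi$. Suppose that there is no such point. Then the open set $O=\{[\rho]\in\cU\mid\rho(\gamma)\ne-1\}$ contains $\iota\phi(Z)$. Apply Proposition \ref{approx} to $\iota\phi\iota^{-1}$, $\iota(Z)$ and $O$. This gives a weighted link in $\Sigma\times[0,1]$.

We enlarge $\Sigma\times[0,1]$ to an oriented manifold $W$ by attaching
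\begin{itemize}
\item $2$-handles along the curves $\alpha_i\times0$ and $\gamma\times1$;
\item for each boundary circle $\partial_j$ of $\Sigma$, a copy of $T^2\times[0,1]$, by gluing an essential annulus in $T^2\times0$ to $\partial_j\times[0,1]$;
\item in case (b), one more copy of $T^2\times[0,1]$, glued in the same way to a thin annulus around $c\times0$.
\end{itemize}
Let $w$ consist of $p\times[0,1]$, the cocore of the handle on $\gamma\times1$, and one vertical arc in each copy of $T^2\times[0,1]$, away from the annulus.

We claim that $W$ is aspherical. It is homotopy equivalent to $X\cup_cT^\circ$ with tori attached along the loops $z_j$ and, in case (b), along $c$. The group $\pi_1X$ is torsion free, because $X$ is a finite aspherical complex. So the $z_j$ have infinite order, and so does $c$ in case (b). By Whitehead's theorem \cite{Wh}, a union of aspherical complexes along a circle that is $\pi_1$-injective in both is aspherical, and both groups inject into its fundamental group. In case (b) this applies to every gluing. In case (a) the loop $c$ is null-homotopic in $X$, so $X\cup_cT^\circ\simeq X\vee T^2$ is aspherical, and Whitehead's theorem applies to the remaining gluings. This proves the claim.

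The middle torus in any copy of $T^2\times[0,1]$ meets $w$ once and misses the link. By Proposition \ref{exist} there is a perturbed representation $\rho$ of $W$. On each such torus the two generators have commutator $-1$. Each is then conjugate to its negative, and so is traceless. Hence $\rho_0(z_j)\in\cS$ for all $j$, and in case (b) also $\rho_0(c)\in\cS$. The lower handles give $\rho_0(\alpha_i)=1$. Thus $\rho_0\in\widetilde\cR$ and $\rho_0|_{F_m}\in Z$, which means $[\rho_0]\in\iota(Z)$ by (\ref{image}).

By the choice of the link, $\rho_1(\gamma)\ne-1$. But $\gamma\times1$ is a meridian of $w$, so $\rho_1(\gamma)=-1$. This is a contradiction.
\end{proof}

Two lemmas will let us check the hypotheses.

\begin{lma}\label{asph}
Let $X_0$ be a complex homotopy equivalent to a connected graph, and let $\gamma\in\pi_1X_0$ be non-trivial. Suppose that $\gamma$ is primitive in $H_1(X_0;\Z)$, or is a product of a conjugate of some element $x$ and a conjugate of $x^{-1}$. Then attaching a disc to $X_0$ along $\gamma$ gives an aspherical complex.
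\end{lma}

\begin{proof}
In the second case $\gamma$ is a commutator, and by a theorem of Sch\"utzenberger \cite{Sch} a non-trivial commutator in a free group is not a proper power. In the first case $\gamma$ is clearly not a proper power. By Lyndon's theorem \cite[Chapter III, Section 11]{LS}, the complex of a one-relator presentation is aspherical when the relator is non-trivial and not a proper power.
\end{proof}

\begin{lma}\label{curves}
Let $S$ be a sphere with holes. Let $\alpha,\gamma\subset S$ be simple closed curves, each with at least two holes on either side. If $\gamma$ becomes null-homotopic when a disc is attached along $\alpha$, then $\gamma$ is isotopic to $\alpha$.
\end{lma}

\begin{proof}
Up to homotopy, attaching the disc is the same as collapsing $\alpha$ to a point $o$. The result is a wedge $S_1\vee S_2$ of two spheres with holes. Put $\gamma$ in minimal position with respect to $\alpha$.

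Suppose that the two curves meet. Each arc of $\gamma\setminus\alpha$ becomes a simple loop at $o$ in $S_1$ or $S_2$. This loop is not null-homotopic, since a disc bounded by it would give a bigon. The loops lie alternately in $S_1$ and $S_2$. So $\gamma$ is a cyclically reduced word of length at least two in $\pi_1S_1*\pi_1S_2$, and is non-trivial.

Hence the curves are disjoint, and $\gamma$ bounds a disc in $S_1$ or $S_2$. The disc contains $o$, because $\gamma$ is essential in $S$. So $\gamma$ is parallel to $\alpha$.
\end{proof}

\section{The action of the braid group}\label{braid}

In this section we prove Theorem \ref{main1}.

\subsection{Braids in the kernel}
The full twist $\Delta_k^2$ conjugates $g_1,\dots,g_k$ by $h_k$ and fixes the other entries. By Lemma \ref{flow} with $\chi(\xi)=\frac12|\xi|^2$, it is symplectically isotopic to the identity whenever $h_k\ne-1$ on $\M_\lambda$. For $k=m$ this holds for every $\lambda$.

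Let $\lambda\le\pi/2$. If $h_{m-1}=\pm1$ then $r=\pm g_m\in\cS$, which is impossible on $\M_\lambda$. So $\Delta_{m-1}^2$ lies in the kernel as well. The kernel of $\cB_m\to\Mod(S^2,m)$ is normally generated by $\Delta_m^2$ and
\[
\sigma_{m-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{m-1}=(\Delta_{m-1}^2)^{-1}\Delta_m^2;
\]
see \cite[Chapter 4]{B}. It therefore acts trivially up to symplectic isotopy.

Let $\lambda\le\pi/2$ and $m=3$. We have just seen that $h_2\ne\pm1$ on $\M_\lambda$. If $a\in(0,\pi)$ is the angle between $g_1$ and $g_2$, then $\log h_2$ has length $\pi-a$ and the direction of $g_1\times g_2$. The braid $\sigma_1$ rotates $g_1$ and $g_2$ about this axis through the angle $-a$. This is the time-one map of Lemma \ref{flow} for $k=2$ and $\chi(\xi)=\frac14(|\xi|-\pi)^2$ on $B_\pi\setminus\{0\}$. Since $\sigma_1$ normally generates $\cB_3$, part (iii) follows.

\subsection{There are no others}
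Suppose that we are in case (i) or (ii), and that $\sigma$ is symplectically isotopic to the identity on $\M_\lambda$. By Lemma \ref{pure}, $\sigma$ is pure. For $m=2$ it is then a power of $\Delta_2^2$, and we are done. So let $m\ge3$.

In case (i) put $S=D$. In case (ii) let $S$ be $D$ with a disc attached along $c$. In both cases $S$ is a sphere with at least four holes. Fix $k$ with $1\le k<m$. Let $\alpha\subset D$ be the standard curve around the holes $k$ and $k+1$, representing $z_kz_{k+1}$, and let $\gamma=\sigma^{-1}(\alpha)$. We claim that $\gamma$ is isotopic to $\alpha$ in $S$.

Suppose not. We apply Theorem \ref{nondisp}. In case (i) the only curve $\alpha_i$ is $\alpha$. In case (ii) the curves $\alpha_i$ are $\alpha$ and a parallel copy of $c$. Attaching discs along the $\alpha_i$ gives a complex $X_0\simeq S_1\vee S_2$, as in Lemma \ref{curves}, which is homotopy equivalent to a graph. By that lemma, $\gamma$ is non-trivial in $\pi_1X_0$.

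As $\sigma$ is pure, $\gamma$ is a product of a conjugate of $z_k$ and a conjugate of $z_{k+1}$. In $\pi_1X_0$ we have $z_{k+1}=z_k^{-1}$. So $X$ is aspherical by Lemma \ref{asph}, and $H_1(X)=H_1(S_1)\oplus H_1(S_2)$. Each $S_i$ has at least two boundary circles, so every boundary circle of $S$ is non-zero in $H_1(X)$. These circles include all the $z_j$ and, in case (i), also $c$.

Thus Theorem \ref{nondisp} applies, with alternative (b) in case (i) and alternative (a) in case (ii). In both cases the compact set $Z$ lies in $\M_\lambda$. In case (i) this is where $\lambda>\pi/2$ is used.

By Lemma \ref{H1}, the isotopy from the identity to $\sigma$ is generated by a time-dependent function on $\M_\lambda$. Cut this function off outside a compact neighbourhood of the track of $Z$, and extend it by zero. We get a Hamiltonian diffeomorphism $\phi$ of $\M_\pi$ with $\phi(Z)=\sigma(Z)$. But every $g\in Z$ satisfies
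\[
\sigma(g)(\gamma)=g(\sigma(\gamma))=g(\alpha)=1 .
\]
This contradicts Theorem \ref{nondisp}, and the claim follows.

So, for every $k$, the mapping class of $\sigma$ on $S$ preserves the curve around the holes $k$ and $k+1$. Being pure, it preserves each side of the curve, and so it commutes with the half twist $\sigma_k$. Hence $\sigma$ is central in $\cB_m$ in case (i), and its image is central in $\Mod(S^2,m)$ in case (ii). For $m\ge3$ the first centre is generated by $\Delta_m^2$ and the second is trivial \cite{B}, \cite[Sections 3.4 and 9.2]{FM}. This completes the proof of Theorem \ref{main1}.\qed

\section{The Lagrangian submanifolds}\label{lagr}

Let $m=2n$, and let $R\subset F_{2n}$ be the normal closure of the elements $z_iz_{2n+1-i}$. For $\tau\in\cB_{2n}$ put $R_\tau=\tau^{-1}(R)$. Then $c\in R_\tau$ and
\[
\tau(\Lambda)=\{g\in P_{2n}\mid g(R_\tau)=1\}.
\]

Shrink the holes to punctures, and place the disc on the boundary of a ball $B^3$. Take $n$ nested arcs in the disc, joining the puncture $i$ to the puncture $2n+1-i$. Apply to them a diffeomorphism that induces $\tau^{-1}$ on $F_{2n}$, and call the resulting arcs $a_1,\dots,a_n$. Pushing their interiors into the ball gives the tangle $\Theta_\tau$.

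The group $R_\tau$ is the kernel of $F_{2n}\to\pi_1(B^3\setminus\Theta_\tau)$. It is normally generated by the disjoint curves $\gamma_1,\dots,\gamma_n$ that bound small discs around $a_1,\dots,a_n$. Attaching discs to $D$ along these curves gives a complex homotopy equivalent to a wedge of $n$ circles. Its fundamental group $F_{2n}/R_\tau$ has a basis $x_1,\dots,x_n$ of meridians. The loops $z_j$ at the two ends of the $i$-th string are conjugate in it to $x_i$ and $x_i^{-1}$.

\begin{proof}[Proof of Theorem \ref{main2}]
The group $R_\tau$ depends only on the tangle, so (c) implies (b). Clearly (b) implies (a).

Assume (a). Since $\Lambda$ is closed and simply connected, the Lagrangian isotopy is exact. So there is a Hamiltonian diffeomorphism $\phi$ of $\M_\pi$ with $\phi(\tau'(\Lambda))=\tau(\Lambda)$. Let $\gamma$ be one of the curves $\gamma_i$ for $\tau$, and let $\alpha_1,\dots,\alpha_n$ be the corresponding curves for $\tau'$. We claim that $\gamma\in R_{\tau'}$.

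Suppose not. The curve $\gamma$ encloses two holes. If they lie on different strings of $\Theta_{\tau'}$, its class in the abelianisation of $F_{2n}/R_{\tau'}$ is $\pm x_i\pm x_j$ with $i\ne j$, which is primitive. If they lie on the same string, $\gamma$ is a product of conjugates of $x_i$ and $x_i^{-1}$. In either case $X$ is aspherical by Lemma \ref{asph}. Sending every $z_j$ to the generator of $\Z/2$ defines a homomorphism on $\pi_1X$, so no $z_j$ is trivial. Theorem \ref{nondisp}(a), with $Z=\tau'(\Lambda)$, now gives a point $g\in\tau(\Lambda)$ with $g(\gamma)=-1$. But $g(\gamma)=1$ on $\tau(\Lambda)$. This proves the claim.

Thus all the curves $\gamma_i$ are null-homotopic in $B^3\setminus\Theta_{\tau'}$. By Dehn's lemma and an innermost circle argument, they bound disjoint discs there. The $i$-th disc and the small disc around $a_i$ together bound a ball. This ball meets $\Theta_{\tau'}$ in one string, with the same end points as $a_i$. The group of that string in the ball is a free factor of the free group $\pi_1(B^3\setminus\Theta_{\tau'})$, and its abelianisation is $\Z$. So the group is $\Z$ and the string is unknotted. It is therefore isotopic in the ball, relative to its ends, to $a_i$ pushed inwards. The $n$ balls are disjoint, and (c) follows.
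\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Define $\mathrm{pr}:F_{2n}\to F_n=\langle z_1,\dots,z_n\rangle$ by $z_i\mapsto z_i$ and $z_{2n+1-i}\mapsto z_i^{-1}$ for $i\le n$. Its kernel is $R$. So $\mathrm{pr}\circ\widetilde\sigma$ is a retraction onto $F_n$ with kernel $R_{\widetilde\sigma}$.

If $\Gamma_\sigma$ and $\Gamma_{\sigma'}$ are Lagrangian isotopic, then $R_{\widetilde\sigma}=R_{\widetilde\sigma'}$ by Theorem \ref{main2}. A retraction onto a given subgroup is determined by its kernel, so $\mathrm{pr}\circ\widetilde\sigma=\mathrm{pr}\circ\widetilde\sigma'$. Both braids preserve $\langle z_{n+1},\dots,z_{2n}\rangle$, and $\mathrm{pr}$ is injective on this subgroup. Hence $\sigma$ and $\sigma'$ induce the same automorphism of a free group of rank $n$. The Artin representation is faithful, so $\sigma=\sigma'$.
\end{proof}

\section{Other conjugacy classes and smooth isotopies}\label{other}

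For $0<s<\pi$ let $C_s=\exp(s\cS)$. These are all the non-central conjugacy classes of $G$, and $C_{\pi/2}=\cS$. Define $\M_\lambda(s)\subset C_s^m$ as before. Its symplectic form is (\ref{form}) with one additional term for each factor \cite{GHJW}. The braid action is symplectic by \cite[Section 6]{AMM}, and Lemma \ref{flow} holds with the same proof.

\begin{prop}\label{classes}
If $s\ne\pi/2$, every pure braid acts on $\M_\lambda(s)$ by a map symplectically isotopic to the identity.
\end{prop}

\begin{proof}
If $g_1g_2=-1$ then $\re g_2=-\re g_1$, which forces $s=\pi/2$. So $h_2\ne-1$ everywhere, and $\sigma_1^2=\Delta_2^2$ is symplectically isotopic to the identity by Lemma \ref{flow}. This element normally generates the pure braid group.
\end{proof}

\begin{prop}\label{smooth}
Every pure braid acts on $\M_\lambda$ by a diffeomorphism smoothly isotopic to the identity.
\end{prop}

\begin{proof}
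First let $\lambda\ne\pi/2,\pi$. Then $\cos\lambda$ is a regular value of $\re r$ on $C_s^m$ for $s=\pi/2$, and hence for all nearby $s$. By Ehresmann's theorem there is a smooth family of diffeomorphisms $\psi_s:\M_\lambda\to\M_\lambda(s)$ with $\psi_{\pi/2}=\mathrm{id}$. The maps $\psi_s^{-1}\sigma\psi_s$ form an isotopy from $\sigma$ to a map covered by Proposition \ref{classes}.

If $\lambda=\pi/2$ or $\pi$, the function $\re r$ has no critical values slightly above $\cos\lambda$. So there is a smooth family of diffeomorphisms from $\M_\lambda$ onto $\M_{\lambda-t}$, for small $t\ge0$, starting at the identity. Conjugating $\sigma$ by this family reduces the statement to the first case.
\end{proof}

\appendix

\section{On the space of non-commuting pairs}\label{appA}

Here we prove Proposition \ref{embed}.

The manifold $G\times G$ is a quasi-Hamiltonian $G$-space, the fused double of \cite[Section 6]{AMM}, with moment map the commutator. Since $-1$ is central, we may use $\Phi(u,v)=-[u,v]$ as the moment map instead. Denote the $2$-form by $\eta'$, with the sign convention of (\ref{form}). Put
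\[
N=\{(u,v)\mid[u,v]\ne1\},\qquad\mu_N=\log\Phi,\qquad\omega_N=\eta'-\mu_N^*\beta .
\]
By \cite[Section 3]{AMM}, $(N,\omega_N)$ is symplectic, with moment map $\mu_N:N\to B_\pi$.

\begin{lma}\label{slice}
There is a smooth map $\zeta:B_\pi\to N$ such that $\mu_N\circ\zeta=\mathrm{id}$, $\zeta^*\omega_N=0$, and the image of $\zeta$ meets every orbit exactly once.
\end{lma}

\begin{proof}
The group $SO(3)$ acts freely on $N$, so $\mu_N$ is a submersion. It is proper, and so it is a fibre bundle over $B_\pi$. The fibre over $0$ is the set of anticommuting pairs, that is, of orthonormal pairs in $\g$. This is a single free orbit, and it is Lagrangian. In particular $N\simeq SO(3)$.

By the equivariant Lagrangian neighbourhood theorem, for some $\epsilon>0$ there is an equivariant symplectomorphism $\psi$ from $\{|\mu_N|<\epsilon\}$ to a neighbourhood of the zero section of $T^*SO(3)$. It intertwines the moment maps, since these are unique for $SO(3)$.

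As $H^2(N;\R)=0$, the form $\omega_N$ has an invariant primitive. As $H^1(SO(3);\R)=0$, we may change it by an exact form so that, after shrinking $\epsilon$, it agrees with the pull-back of the canonical primitive on $\{|\mu_N|<\epsilon\}$. The corresponding Liouville flow is equivariant and multiplies $\omega_N$ by $e^t$. By uniqueness of the moment map, it also multiplies $\mu_N$ by $e^t$. Since $\mu_N$ is proper, a trajectory exists as long as $|\mu_N|$ stays below $\pi$.

The canonical Liouville flow on $T^*SO(3)$ has the same properties, and $\psi$ intertwines the two flows. We extend $\psi$ by flowing backwards in $N$, applying $\psi$, and flowing forwards for the same time in $T^*SO(3)$. The result is an equivariant symplectomorphism from $N$ onto the part of $T^*SO(3)$ where the moment map has norm less than $\pi$.

The cotangent fibre at the identity is Lagrangian and meets every orbit once, and the moment map restricts to a linear isomorphism on it. Its preimage under $\psi$ gives $\zeta$.
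\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
We have $\widetilde\cU=\{(g,y)\in\M_\pi\times N\mid\mu(g)+\mu_N(y)=0\}$. By the fusion formula \cite[Sections 6 and 9]{AMM}, the symplectic form of $\cU$ pulls back to
\[
\eta_m+\eta'-(r,\Phi)^*\Omega .
\]
On $\widetilde\cU$ we have $\Phi=r^{-1}$. Inversion pulls $\bar\theta$ back to $-\theta$, and $\theta\bullet\theta=0$, so the last term vanishes. Inversion also changes the sign of the Cartan form, so $\beta$ changes sign under $\xi\mapsto-\xi$. Hence $\mu^*\beta+\mu_N^*\beta=0$ on $\widetilde\cU$. The pull-back is therefore $\omega+\omega_N$.

Define $\iota(g)=[g,\zeta(-\mu(g))]$. Since $\zeta^*\omega_N=0$, the map $\iota$ is symplectic, and hence is a local diffeomorphism. For every $(g,y)\in\widetilde\cU$, exactly one element of $SO(3)$ moves $y$ into the image of $\zeta$. So $\iota$ is bijective.
\end{proof}

\section{Approximation of Hamiltonian flows}\label{appB}

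Here we prove Proposition \ref{approx}. We regard $\Hom(\Pi,G)=G^{m+2}$ as a subset of $\HH^{m+2}$. For a closed curve $\gamma$ in $\Sigma\setminus p$, not necessarily simple, put $f_\gamma(\rho)=\re\rho(\gamma)$.

\begin{lma}\label{dense}
On any compact subset of $\cU$, a smooth function can be approximated in $C^1$ by real linear combinations of the functions $f_\gamma$.
\end{lma}

\begin{proof}
We may assume that the function has compact support. Pull it back to the submanifold $\widetilde\cU$, and extend it smoothly to $\HH^{m+2}$. Approximate the extension in $C^1$ on a large ball by a polynomial, and average the polynomial over $G$. Since the pull-back is invariant, the average still approximates it on the invariant compact set in question.

An invariant polynomial is a polynomial in traces of words \cite{P}. On $G$ these traces are real, and $2\re x\re y=\re(xy)+\re(xy^{-1})$. So on $G^{m+2}$ it is a real linear combination of the $f_\gamma$.
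\end{proof}

Fix based loops $\delta$ representing the $m+2$ free generators of $\Pi$, and let $\gamma$ be in general position in the interior of $\Sigma\setminus p$. For $a\in\delta\cap\gamma$, let $\delta_a$ be the initial segment of $\delta$ up to $a$, let $\gamma_a$ be $\gamma$ based at $a$, and let $\operatorname{sgn}(a)$ be the intersection sign. The formula
\begin{equation}\label{goldman}
V_\gamma(\rho)(\delta)=\sum_{a\in\delta\cap\gamma}\operatorname{sgn}(a)\,\im\rho(\delta_a\gamma_a\delta_a^{-1})\cdot\rho(\delta)
\end{equation}
defines a smooth vector field $V_\gamma$ on $G^{m+2}$.

By Goldman's theorem \cite{Go}, $V_\gamma$ is tangent to $\widetilde\cU$ and projects to the Hamiltonian vector field of $f_\gamma$, multiplied by a non-zero constant that depends only on conventions. Indeed, $-df_\gamma$ is the pairing with the twisted cycle $\gamma\otimes\im\rho(\gamma)$, the cocycle (\ref{goldman}) is Poincar\'e dual to this cycle, and the symplectic form is the cup product. Goldman treats closed surfaces. Since $\gamma$ misses $p$ and $\partial\Sigma$, the dual class is a relative class, and the same argument applies to the parabolic cohomology of \cite{GHJW}.

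Separate the crossings of $\gamma$ in any way to get a knot in $\Sigma\times[0,1]$, and give it the blackboard framing. For simple $\gamma$, an exact form of the next lemma is due to Herald and Kirk \cite{HK}.

\begin{lma}\label{slab}
Give this knot the weight $\epsilon$. Every perturbed representation satisfies
\[
\rho_1=\rho_0\pm\epsilon V_\gamma(\rho_0)+O(\epsilon^2)\qquad\text{in }\HH^{m+2}.
\]
The sign depends only on conventions, and the error bound is independent of $\rho$.
\end{lma}

\begin{proof}
By (\ref{pert}), every meridian of the knot, with any base path, is sent to within $|\epsilon|$ of $1$. A fixed loop in the complement differs from its projection to $\Sigma\times0$ by a fixed number of meridians. So the value of $\rho$ on it equals the value of $\rho_0$ on the projection, up to $O(\epsilon)$.

The knot crosses the square $\delta\times[0,1]$ once above each $a\in\delta\cap\gamma$. Let $\mathfrak m_a$ be the meridian at that crossing, based by following $\delta_a\times0$ and then going up. Then $\rho_1(\delta)\rho_0(\delta)^{-1}$ is the ordered product of the elements $\rho(\mathfrak m_a)^{\pm\operatorname{sgn}(a)}$. The longitude with the same base path projects to $\delta_a\gamma_a\delta_a^{-1}$. So (\ref{pert}) gives
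\[
\rho(\mathfrak m_a)=1+\epsilon\im\rho_0(\delta_a\gamma_a\delta_a^{-1})+O(\epsilon^2).
\]
Multiplying out gives (\ref{goldman}) to first order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $H_t$ generate $\phi$, and choose a compact neighbourhood $Q\subset\cU$ of the track of $Z$. By Lemma \ref{dense}, we can subdivide $[0,1]$ and replace $H_t$ on each subinterval by a fixed linear combination of the $f_\gamma$, with arbitrarily small $C^1$ error on $Q$. By Gronwall's inequality, if the error is small enough, the new flow keeps $Z$ inside $Q$ and ends by carrying it into $O$.

On each subinterval the new flow is covered by the flow of a vector field $V=\sum_{i=1}^Ib_iV_{\gamma_i}$ on the compact manifold $G^{m+2}$. Let $\Xi$ be the composition of these flows, and let $\widetilde Z,\widetilde O\subset\widetilde\cR$ be the preimages of $Z$ and $O$. The set $\Xi(\widetilde Z)$ is compact and lies in the relatively open set $\widetilde O$. So for some $d>0$, every point of $\widetilde\cR$ within distance $d$ of $\Xi(\widetilde Z)$ lies in $\widetilde O$. It remains to find a weighted link all of whose perturbed representations satisfy $|\rho_1-\Xi(\rho_0)|<d$.

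Consider one subinterval, of length $T$, with its field $V$. Stack $\nu I$ copies of $\Sigma\times[0,1]$, containing knots over $\gamma_1,\dots,\gamma_I$ repeated $\nu$ times in this order. Give the knots over $\gamma_i$ the weight $\pm b_iT/\nu$, with the sign of Lemma \ref{slab}. For a perturbed representation $\rho$, let $\rho^{(l)}$ be its restriction to the level above the first $lI$ knots. Lemma \ref{slab} gives
\[
\rho^{(l+1)}=\rho^{(l)}+\tfrac T\nu V(\rho^{(l)})+O(\nu^{-2}),
\]
uniformly in $\rho$ and $l$. The time-$T/\nu$ map of $V$ satisfies the same estimate, and $V$ is Lipschitz. By the usual error estimate for Euler's method, $\rho^{(\nu)}$ differs from the time-$T$ image of $\rho^{(0)}$ by $O(\nu^{-1})$.

Finally, stack these links for the finitely many subintervals. The flows are Lipschitz, so $|\rho_1-\Xi(\rho_0)|=O(\nu^{-1})$, uniformly in $\rho$. This is less than $d$ for large $\nu$.
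\end{proof}

\end{document}
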